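# The exact total variation error of mod-discrete expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Kowalski and Nikeghbali showed that a pointwise bound of order $|\theta|^t$ on a mod-Poisson residue gives a Poisson–Charlier approximation with total variation error $O(\lambda^{-t/2}\sqrt{\log\lambda})$. We determine the worst-case error under this hypothesis. It is asymptotic to a constant times $\lambda^{-t/2}(\log\lambda)^{1/4}$, and no other approximation does asymptotically better. The constant is given by an extremal problem for stationary processes, and we locate it explicitly within 10%. The result extends to compound Poisson reference laws on $\mathbb Z^d$, with exponent $d/4$. We also strengthen their basic estimate from one interval to a square sum over disjoint intervals.

## 1. Introduction

For a finite signed measure $\sigma$ on $\mathbb Z^d$, write $\hat\sigma(\theta)=\sum_j\sigma\{j\}e^{ij\cdot\theta}$ and $\|\sigma\|=\sum_j|\sigma\{j\}|$. For functions on $\mathbb R^d$, write $\hat g(\xi)=\int g(x)e^{ix\cdot\xi}dx$. The torus $\mathbb T=\mathbb R/2\pi\mathbb Z$ carries its uniform probability measure.

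### Previous results

The main result of Barbour, Kowalski and Nikeghbali [1, Proposition 2.1] concerns the difference $\sigma$ of two signed measures on $\mathbb Z$. Its hypotheses amount to
$$|\hat\sigma(\theta)|\le\gamma|\theta|^te^{-\rho\theta^2}\qquad(|\theta|\le\pi),\tag{1}$$
with $\gamma,\rho,t>0$. It gives a bound on point masses, and the bound $|\sigma(I)|\le C_t\gamma(\rho\vee1)^{-t/2}$ for each interval $I$.

In its principal application, $\mu$ is a probability measure on $\mathbb Z$ with
$$\hat\mu(\theta)=\psi(\theta)e^{\lambda(e^{i\theta}-1)},\qquad|\psi(\theta)-P(\theta)|\le K|\theta|^t\quad(|\theta|\le\pi).\tag{2}$$
Here $P(\theta)=\sum_{l=0}^r\tilde a_l(e^{i\theta}-1)^l$ has real coefficients and $\tilde a_0=1$. The Poisson–Charlier measure $\nu_\lambda$ has transform $P(\theta)e^{\lambda(e^{i\theta}-1)}$. For fixed $P$, $K$ and $t\in(r,r+1]$, Theorems 3.1 and 3.2 of [1] give Kolmogorov distance $O(\lambda^{-t/2})$ and
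$$\|\mu-\nu_\lambda\|=O\big(\lambda^{-t/2}\sqrt{\log\lambda}\big).\tag{3}$$

Bounds without a logarithm are known under stronger hypotheses.

- Hwang [4] treats Poisson approximation with analytic residues.
- Proposition 2.4 of [1] assumes bounds on two derivatives.
- Chhaibi, Delbaen, Méliot and Nikeghbali [3] obtain exact asymptotics on $\mathbb Z^d$ when the residues converge together with their derivatives.
- Méliot, Nikeghbali and Visentin [8] obtain bounds uniform in $r$ for entire residues with rapidly decreasing coefficients.
- Barbour and Čekanavičius [2] treat sums of independent variables.

To my knowledge, (3) is the best known bound under (2) alone, and it was not known whether any logarithm is necessary.

### New results

We use the following setting, as in [3]. Fix a probability measure $q$ on $\mathbb Z^d$ with all moments finite, whose support generates $\mathbb Z^d$. Put
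$$\phi=\hat q-1,\qquad\mathbf m=\sum_j j\,q\{j\},\qquad\Sigma=\sum_j jj^{\mathsf T}q\{j\}.$$
Then $\Sigma$ is positive definite, and $\operatorname{Re}\phi(\theta)\le-c|\theta|^2$ on $[-\pi,\pi]^d$ for some $c>0$.

Fix $t\ge0$ and $P\in C^\infty(\mathbb T^d)$ with $P(0)=1$ and $P(-\theta)=\overline{P(\theta)}$. Define $\nu_\lambda$ by $\hat\nu_\lambda=Pe^{\lambda\phi}$. Let $\mathcal M_\lambda(K)$ be the set of probability measures $\mu$ on $\mathbb Z^d$ satisfying
$$|\hat\mu(\theta)e^{-\lambda\phi(\theta)}-P(\theta)|\le K|\theta|^t\qquad(\theta\in[-\pi,\pi]^d).$$
Set
$$w(\xi)=|\xi|^te^{-\xi\cdot\Sigma\xi/2},\qquad S=(2\pi)^{-d}w^2,\qquad\mathcal B=\{x:x\cdot\Sigma^{-1}x\le1\}.$$

Call a real random field $(Y(x))_{x\in\mathbb R^d}$ *admissible* if it is strictly stationary and square integrable, has continuous paths, and
$$\mathbb E\,Y(x)Y(0)=\int e^{ix\cdot\xi}\varrho(d\xi)\quad\text{with}\quad\varrho(d\xi)\le S(\xi)\,d\xi.$$
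Define
$$\kappa=\sup\{\mathbb E|Y(0)|:Y\text{ admissible}\},\qquad s=\Big(\int S\Big)^{1/2}.$$

**Theorem 1.** *Let $\lambda\to\infty$. Let $K>0$, possibly depending on $\lambda$, be such that $\varepsilon:=K\lambda^{-t/2}\to0$ and $\log(1/\varepsilon)=O(\log\lambda)$. Then*
$$\sup_{\mu\in\mathcal M_\lambda(K)}\|\mu-\nu_\lambda\|\ \sim\ \inf_\nu\sup_{\mu\in\mathcal M_\lambda(K)}\|\mu-\nu\|\ \sim\ \kappa\,|\mathcal B|^{1/2}\,\varepsilon\Big(2\log\frac1\varepsilon\Big)^{d/4}.$$
*Here $|\mathcal B|$ is the volume of $\mathcal B$, and the infimum is over all finite signed measures. Moreover,*
$$\frac{2\sqrt2}{\pi}\,s\le\kappa\le s.\tag{4}$$

Note that $2\sqrt2/\pi>0.9$. I do not have a closed form for $\kappa$. In the Poisson case we write $\kappa=\kappa_t$, and $s$ equals $s_t=(\Gamma(t+\frac12)/2\pi)^{1/2}$.

**Corollary 2.** *Fix $P$ and $K,t>0$. The supremum of $\|\mu-\nu_\lambda\|$ over all probability measures on $\mathbb Z$ satisfying (2) is asymptotic to*
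$$\kappa_t\,K\lambda^{-t/2}(4t\log\lambda)^{1/4}.$$
*Also, $\kappa_t/s_t\to2\sqrt2/\pi$ as $t\to\infty$.*

Thus the exponent $1/2$ in (3) can be replaced by $1/4$, and by nothing smaller. For $t=1$, the coefficient of $K\lambda^{-1/2}(\log\lambda)^{1/4}$ lies between $0.478$ and $0.532$.

We also prove non-asymptotic bounds. Part (a) below strengthens the interval bound of [1, Proposition 2.1] under the same hypothesis.

**Theorem 3.** *(a) If (1) holds, then for every family of disjoint finite intervals $I_i\subset\mathbb Z$,*
$$\Big(\sum_i|\sigma(I_i)|^2\Big)^{1/2}\le\frac{4^t\gamma}{2^t-1}\min\big\{(\pi/2)^t,\ \Gamma(1+t/2)\rho^{-t/2}\big\}.$$
*For $1\le p<2$, no bound $C_{t,p}\,\gamma\rho^{-t/2}$ holds for the corresponding $\ell^p$ norm, even when $\sigma$ is a difference of probability measures.*

*(b) Let a probability measure $\mu$ satisfy (2), with arbitrary $\lambda,K,t>0$. Put $\varepsilon=K\lambda^{-t/2}$, $H=(\sum_l\tilde a_l^2\,l!\,\lambda^{-l})^{1/2}$ and $u=\log(e+H/\varepsilon)$. Then*
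$$\|\mu-\nu_\lambda\|\le\varepsilon\Big\{3+4s_t(\pi/2)^{t+1/2}\big(\sqrt u+u/\sqrt\lambda\big)^{1/2}\Big\}.$$

### Method and credit

The order of the upper bound comes from the standard combination of Parseval's identity and Cauchy–Schwarz. The main work is the lower bound with the exact constant. It requires turning an arbitrary admissible field into one deterministic function whose Fourier transform is bounded by $w$ at every point.

Flattening a Fourier transform by quadratic phases goes back to Hardy and Littlewood; see also Kahane [5]. We spread coefficients on an auxiliary torus and then pack frequency intervals by a hypergraph matching. This plan follows, as I recall it, the recent construction of flat Littlewood polynomials [9]. No result of [9] is used. The only non-textbook input is the following theorem.

**Kahn's theorem** [6, Theorem 1.2]. *For every $n$ and $\delta>0$ there is $\delta'>0$ with the following property. Suppose the edges of a finite hypergraph have size at most $n$ and carry nonnegative weights. Suppose the total weight through each vertex is at most $1$, and that through each pair of distinct vertices is less than $\delta'$. Then there is a set of pairwise disjoint edges whose cardinality is at least $1-\delta$ times the total weight.*

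## 2. A packing lemma

Let $Q=(-\frac12,\frac12)^d$.

**Lemma 4.** *Let $\Lambda\subset\mathbb R^m\setminus\{0\}$ be a finite nonempty set of pairwise linearly independent vectors. Let $\alpha$ be a random $d\times m$ matrix with a continuous, compactly supported density. Let $p_k$ be the density of $\alpha k$, and let $\ell_k>0$ satisfy $\sum_{k\in\Lambda}\ell_k^dp_k\le\Delta$ everywhere.*

*For every $\delta>0$ and all sufficiently small $h>0$, there are at least $(1-\delta)\Delta^{-1}h^{-d}$ matrices $\alpha_j$ in the support of $\alpha$ such that the cubes $\alpha_jk+h\ell_kQ$, indexed by the pairs $(j,k)$, are pairwise disjoint.*

*Proof.* Rescaling the $\ell_k$ and $h$, we may assume $\Delta=1$. Let $\mathsf P$ be the law of $\alpha$. Each $p_k$ is continuous with compact support. By linear independence, $(\alpha k,\alpha k')$ has a bounded density for $k\ne k'$.

Fix a small $\eta>0$. Choose $c>0$ so that, with probability at least $1-\eta$, we have $p_k(\alpha k)\ge2c$ for all $k$. Implied constants below are independent of $h$.

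*Random slots.* Partition $\mathbb R^d$ into cubic boxes of side $\sqrt h$. For a box $B$, put $r_k(B)=\ell_k^d\inf_Bp_k$ if $\inf_Bp_k\ge c$, and $r_k(B)=0$ otherwise. Then $\sum_kr_k(B)\le1$.

Independently for each box, give it colour $k$ with probability $r_k(B)$, and leave it uncoloured with the remaining probability. On a box of colour $k$, lay a uniformly translated cubic grid of mesh $(1+\eta)h\ell_k$. The grid cubes contained in the box are *slots* of colour $k$. There are $O(h^{-d})$ slots in all.

The *core* of a slot is the concentric cube of side $\eta h\ell_k$. If $\xi$ lies in the core, then $\xi+h\ell_kQ$ lies in the slot. Put $\beta=(\eta/(1+\eta))^d$.

*A weighted hypergraph.* Let $\Omega$ consist of the matrices $A$ in the support of $\mathsf P$ such that:

- the points $Ak$, $k\in\Lambda$, lie in distinct boxes $B_k(A)$;
- $r_k(B_k(A))>0$ for each $k$;
- each $Ak$ has sup-norm distance more than $2h\ell_k$ from the boundary of its box.

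Since $\alpha k$ and $\alpha(k-k')$ have bounded densities, $\mathsf P(\Omega)\ge1-2\eta$ for small $h$. For $A\in\Omega$ put
$$X_k(A)=\frac{\mathbf 1\{Ak\text{ lies in a core of colour }k\}}{\beta\,r_k(B_k(A))}.$$
For fixed $A$, these random variables are independent, have mean one, and are $O(1)$.

Take the slots as vertices. Each $A\in\Omega$ with $\prod_kX_k(A)>0$ determines an edge, namely the set of slots containing the points $Ak$. Give each edge the weight $h^{-d}\int\prod_kX_k(A)\,\mathsf P(dA)$, integrating over the matrices that determine it.

The expected total weight is at least $(1-2\eta)h^{-d}$. By the density bounds, the weight through a vertex is always $O(1)$, and the weight through two distinct vertices is always $O(h^d)$.

*Concentration of the degrees.* Condition on the colour $k$ and the grid of a box $B$. The weight through a slot in $B$ with core $C$ is
$$\frac{h^{-d}}{\beta r_k(B)}\int_{\Omega\cap\{Ak\in C\}}\prod_{k'\ne k}X_{k'}(A)\,\mathsf P(dA).$$
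Its conditional mean is at most $(1+\eta)^d\sup_Bp_k/\inf_Bp_k$, which is $(1+\eta)^d+o(1)$ uniformly.

The integrands at $A$ and $A'$ are independent unless $Ak'$ and $A'k''$ share a box for some $k',k''\ne k$. Given $A$, the set of such $A'$ with $A'k\in C$ has measure $O(h^dh^{d/2})$, because $(\alpha k,\alpha k'')$ has a bounded density. The conditional variance is therefore
$$O(h^{-2d}\cdot h^d\cdot h^{3d/2})=O(h^{d/2}).$$
By Chebyshev's inequality, the weight through the slot exceeds $(1+\eta)^{d+1}$ with conditional probability $O(h^{d/2})$.

Delete all edges through such slots. The expected deleted weight is $o(h^{-d})$, so for some outcome at least $(1-3\eta)h^{-d}$ remains. Divide the weights by $(1+\eta)^{d+1}$ and apply Kahn's theorem. If $\eta$ and then $h$ are small enough, we obtain at least $(1-\delta)h^{-d}$ disjoint edges. For each of them, choose a matrix $\alpha_j$ that determines it. The open cubes $\alpha_jk+h\ell_kQ$ lie in distinct slots, so they are disjoint. ∎

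## 3. Functions with a prescribed Fourier majorant

Let $W=|\mathcal B|^{-1/d}\mathcal B$, so that $|W|=1$.

**Proposition 5.** *For every $\eta>0$ there are a compact set $\mathcal C\subset\mathbb R^d\setminus\{0\}$ and, for all large $T$, real Schwartz functions $g_T$ such that:*

1. *$\hat g_T$ is supported in $\mathcal C$ and $|\hat g_T|\le w$;*
2. *$\int_{TW}|g_T|\ge(\kappa-\eta)T^{d/2}$;*
3. *for every $A$, we have $|g_T(x)|\le C_A|x|^{-A}$ outside $TW$, with $C_A$ independent of $T$.*

We use cutoffs $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$. For a vector $z$ we write $\chi(z)=\prod_i\chi(z_i)$. For real $a\ne0$, uniformly in $b\in\mathbb R$,
$$\Big|\int_{\mathbb R}\chi(z)e^{iaz^2/2-ibz}dz\Big|=\sqrt{\frac{2\pi}{|a|}}\,\Big(\chi(b/a)+O_\chi(1/|a|)\Big).\tag{5}$$
Indeed, by completing the square and using the Fresnel integral, the left side equals $\sqrt{2\pi/|a|}$ times
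$$\Big|\frac1{2\pi}\int\hat\chi(y)e^{-iyb/a}e^{-iy^2/(2a)}dy\Big|.$$
Now use $|e^{-iy^2/(2a)}-1|\le y^2/(2|a|)$ and Fourier inversion.

*Proof of Proposition 5.* Fix a small $\delta>0$ and an admissible $Y$ with $\mathbb E|Y(0)|>\kappa-\delta$. Let $\varrho$ be its spectral measure. The constants in $O(\delta)$ below depend only on $\kappa$.

Fix a unit vector $\mathbf e$. Choose an even continuous $\zeta:\mathbb R^d\to[0,1]$ whose support $\mathcal K$ is compact and disjoint from $\mathbf e^\perp$, with $\int(1-\zeta)^2S<\delta^2$. Write $\mathcal K^a$ for the closed $a$-neighbourhood of $\mathcal K$. Choose $\tau>0$ so that $\mathcal K^{4\tau}$ misses $\mathbf e^\perp$ and
$$w(\xi)\le(1+\delta)w(\xi')\qquad(\xi\in\mathcal K,\ |\xi-\xi'|\le4\tau).\tag{6}$$

**Step 1. Replacing the field by a trigonometric polynomial.**

Consider $\prod_{i=1}^n\operatorname{sgn}\cos z_i$ on $\mathbb T^n$. Its Fourier modes with no coordinate equal to $\pm1$ carry squared $L^2$ norm $(1-8/\pi^2)^n$. Take $n$ large, discard these modes, and truncate symmetrically. This gives a real trigonometric polynomial $\Theta=\sum_l\Theta_le^{il\cdot z}$ with $\|\Theta\|_2\le1$ and $\|\Theta\|_1\ge1-\delta$, each of whose modes has a coordinate $\pm1$.

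Let $Z$ be a random $d\times n$ matrix with a continuous, compactly supported density, such that $|Zl|\le\tau$ for all modes $l$ of $\Theta$. Let $p$ be the sum of the densities of the vectors $Zl$, with weights $|\Theta_l|^2$. It is continuous with compact support, and $\int p\le1$.

Since $C(\mathbb R^d)$ is Polish, we may realise $Y$ as $(Y_\omega)$ on the probability space $\mathbb T$. Define a function on $\mathbb T^{d+1}$ by
$$F_M(y,\omega)=Y_\omega(My),\qquad y\in[-\pi,\pi)^d.$$
Then $\|F_M\|_1=\mathbb E|Y(0)|$. Let $f_a$ be its Fourier coefficients, where $a=(a',a'')\in\mathbb Z^d\times\mathbb Z$. Put $\xi_a=a'/M$, and let $\varrho_M$ be the sum of the point masses $|f_a|^2$ at the points $\xi_a$. By Parseval's identity,
$$\int e^{ix\cdot\xi}\varrho_M(d\xi)=\int_{\mathbb T^{d+1}}F_M(y+x/M,\omega)F_M(y,\omega)=\mathbb E\,Y(x)Y(0)+O(|x|/M).$$
The error comes from those $y$ for which $y+x/M$ leaves $[-\pi,\pi)^d$. Hence $\varrho_M\to\varrho$ weakly, by Lévy's continuity theorem.

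By equicontinuity and compact support, $(\zeta^2S^{-1}\varrho_M)*p$ converges uniformly to $(\zeta^2S^{-1}\varrho)*p$. This limit is at most $1$, by admissibility. So we can fix $M$ with
$$\int(1-\zeta)^2d\varrho_M<\delta^2,\qquad(\zeta^2S^{-1}\varrho_M)*p\le1+\delta.$$
A finite symmetric truncation $F_0$ of the Fourier series with coefficients $\zeta(\xi_a)f_a$ then satisfies $\|F_0-F_M\|_2<\delta$.

Put $F=F_0\otimes\Theta$, so that $\|F\|_1\ge\kappa-O(\delta)$. For a mode $k=(a,l)$ of $F$, set $\xi_k=\xi_a\in\mathcal K$. Define a random matrix $\alpha$ by $\alpha(a,l)=a'/M+Zl$. Let $\Lambda$ be the set of modes with nonzero coefficient and $\xi_k\cdot\mathbf e>0$. Then
$$F(y)=\sum_{k\in\Lambda\cup-\Lambda}c_ke^{ik\cdot y}.$$
The modes are primitive integer vectors, so the elements of $\Lambda$ are pairwise linearly independent. Writing $p_k$ for the density of $\alpha k$, we have
$$\sum_{k\in\Lambda}b_kp_k\le1+\delta,\qquad\text{where } b_k=|c_k|^2/S(\xi_k).\tag{7}$$

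**Step 2. Spreading the coefficients.**

Choose $v$ with $k\cdot v\ne0$ for all $k\in\Lambda$. There are real vectors $a_j$, $j\in\Lambda$, such that $D_k=\prod_{j\in\Lambda}|k\cdot a_j|$ satisfies
$$b_k<D_k|k\cdot v|^d<(1+\delta)b_k\qquad(k\in\Lambda).\tag{8}$$
To see this, use pairwise linear independence to choose $u_j\perp j$ with $k\cdot u_j\ne0$ for all $k\in\Lambda\setminus\{j\}$. Put $a_j=u_j+x\beta_jj/|j|^2$ with $\beta_j>0$. As $x\downarrow0$,
$$D_k/x\to\beta_k\prod_{j\ne k}|k\cdot u_j|.$$
These limits can be any prescribed positive numbers. Choosing them suitably, taking $x$ small, and dividing one of the $a_j$ by $x$ gives (8).

Let $n'=|\Lambda|$, and choose a cutoff with $\int_{\mathbb R^{n'}}\chi\ge1-\delta$. On a larger torus define
$$\tilde G(y,2\pi z)=\chi(z)\,F\Big(y+\pi R\sum_{j\in\Lambda}a_jz_j^2\Big),\qquad z\in[-\tfrac12,\tfrac12]^{n'}.$$
Then $\|\tilde G\|_1\ge(1-\delta)\|F\|_1$. By (5), as $R\to\infty$, its Fourier coefficients satisfy, uniformly in $l\in\mathbb Z^{n'}$,
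$$|c_{k,l}|^2=\frac{|c_k|^2}{R^{n'}D_k}\Big\{\prod_j\chi\Big(\frac{l_j}{R\,k\cdot a_j}\Big)^2+O(1/R)\Big\}.\tag{9}$$

Retain the modes with $|l_j|\le R|k\cdot a_j|/2$ for all $j$, and call the resulting real polynomial $G$. For each $k$, we retain $(1+o(1))R^{n'}D_k$ values of $l$. The sum of (9) over them is a Riemann sum tending to $|c_k|^2\int\chi^2$. By Parseval's identity, this limit equals the sum over all $l$. Thus $\|G-\tilde G\|_2\to0$.

Put $v'=(R^{-n'/d}v,0)$ and $\ell_{k,l}=|(k,l)\cdot v'|$, so that $\ell_{k,l}^d=R^{-n'}|k\cdot v|^d$. By (8) and (9), for large $R$,
$$|c_{k,l}|^2\le\ell_{k,l}^dS(\xi_k),\qquad\sum_{l\text{ retained}}\ell_{k,l}^d\le(1+\delta)b_k.$$
Fix such an $R$, large enough also that $\|G-\tilde G\|_2<\delta$. The retained vectors $(k,l)$ with $k\in\Lambda$ are again pairwise linearly independent. Set $\xi_{(k,l)}=\xi_k$.

Extend $\alpha$ by zero columns. Then add to it an independent matrix with a continuous density supported in a small ball about zero. The sum has a continuous, compactly supported density. By shrinking the ball, we can make the density of each $\alpha(k,l)$ uniformly as close to $p_k$ as we wish.

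From now on, $k$, $\Lambda$, $v$, $\alpha$ and $p_k$ denote the new objects. By (7), the polynomial $G=\sum_{k\in\Lambda\cup-\Lambda}c_ke^{ik\cdot y}$ and the numbers $\ell_k=|k\cdot v|>0$ satisfy
$$\|G\|_1\ge\kappa-O(\delta),\qquad|c_k|^2\le\ell_k^dS(\xi_k),\tag{10}$$
$$|\alpha k-\xi_k|\le2\tau,\qquad\sum_{k\in\Lambda}\ell_k^dp_k\le(1+\delta)^3.\tag{11}$$

**Step 3. Assembling the function.**

Fix a small $h$, and put $N=\lceil(1-5\delta)h^{-d}\rceil$. By (11), Lemma 4 gives $\alpha_1,\dots,\alpha_N$ for which the cubes
$$Q_{jk}=\alpha_jk+h\ell_kQ\qquad(k\in\Lambda)$$
are disjoint. For small $h$, every point of $Q_{jk}$ lies within $3\tau$ of $\xi_k$, and hence in the half-space $\xi\cdot\mathbf e>0$. So the cubes remain disjoint when $k$ ranges over $\Lambda\cup-\Lambda$. We may also assume that there are $N$ disjoint cubes $z_j+hQ$ whose closures lie in the interior of $W$.

Choose a cutoff with $\int_{\mathbb R^d}\chi\ge1-\delta$, and define
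$$G_T(x)=T^{-d/2}\sum_{j=1}^NH_j(x-Tz_j),\qquad H_j(x)=\chi\Big(\frac x{Th}\Big)\,G\Big(y+\alpha_j^{\mathsf T}x+\frac{|x|^2}{2T}v\Big).$$
The summands have disjoint supports in $TW$. The average of $\|G_T\|_1$ over $y$ in the torus is therefore $T^{d/2}Nh^d\|G\|_1\int\chi$. Choose $y=y_T$ so that
$$\|G_T\|_1\ge(\kappa-O(\delta))T^{d/2}.\tag{12}$$

Expanding $G$ writes $G_T$ as a sum of terms $G_{T,j,k}$, whose number does not depend on $T$. By (5), uniformly in $\xi$ and $y$,
$$|\hat G_{T,j,k}(-\xi)|=|c_k|\Big(\frac{2\pi}{\ell_k}\Big)^{d/2}\chi\Big(\frac{\xi-\alpha_jk}{h\,k\cdot v}\Big)+O(1/T).\tag{13}$$
The main term is supported in $Q_{jk}$. There it is at most $w(\xi_k)\le(1+\delta)w(\xi)$, by (10) and (6). The cubes are disjoint, and $w$ is even and bounded below on $\mathcal K^{4\tau}$. Hence, for large $T$,
$$|\hat G_T|\le(1+2\delta)w\quad\text{on }\mathcal K^{4\tau}.$$

The main term in (13) has squared $L^2$ norm $(2\pi h)^d|c_k|^2\int\chi^2$. By Plancherel's theorem, this is exactly $\|\hat G_{T,j,k}\|_2^2$. Since (13) is uniform on $Q_{jk}$, the $L^2$ norm of its left side outside $Q_{jk}$ tends to zero. Thus $\hat G_T\to0$ in $L^2$ outside $\mathcal K^{3\tau}$.

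Take a smooth even $\zeta_1$ with values in $[0,1]$, equal to $1$ on $\mathcal K^{3\tau}$ and supported in $\mathcal C=\mathcal K^{4\tau}$. Define
$$\hat g_T=\frac{\zeta_1\hat G_T}{1+2\delta}.$$
Property 1 holds. Since $\|(1+2\delta)g_T-G_T\|_2\to0$, property 2 follows from (12) and Cauchy–Schwarz on $TW$, provided $\delta$ is small enough.

Finally, $g_T$ is the convolution of $G_T$ with a fixed Schwartz function, and $\|G_T\|_1=O(T^{d/2})$. For $x\notin TW$ we have $|x|\ge cT$ and $\operatorname{dist}(x,\operatorname{supp}G_T)\ge c|x|$. This proves property 3. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Put $x_j=(j-\lambda\mathbf m)/\sqrt\lambda$ and $L=\sqrt{2\log(1/\varepsilon)}$. Then $L\to\infty$ and $L=O(\sqrt{\log\lambda})$. Also, $\lambda^{-A}=o(\varepsilon)$ for all sufficiently large $A$.

### A local estimate

Let $\mathsf n$ be the $N(0,\Sigma)$ density. For every $A>0$, all large $\lambda$ and all $j$,
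$$\big|\lambda^{d/2}\nu_\lambda\{j\}-\mathsf n(x_j)\big|\le\tfrac12\mathsf n(x_j)+C_A\lambda^{-A}(1+|x_j|)^{-A}.\tag{14}$$

This follows from the usual Edgeworth argument. Substitute $\theta=\xi/\sqrt\lambda$ in the inversion formula. The integrand is $O(e^{-c|\xi|^2})$, so the region $|\xi|>\log\lambda$ contributes less than any power of $1/\lambda$. On the remaining region, expand $P$ and $\phi$ by Taylor's formula to sufficiently high order. This gives, uniformly in $j$,
$$\lambda^{d/2}\nu_\lambda\{j\}=\mathsf n(x_j)\Big(1+\sum_{i=1}^{J}\lambda^{-i/2}R_i(x_j)\Big)+O(\lambda^{-2A})$$
for some $J$ and fixed polynomials $R_i$.

The sum is $o(1)$ for $|x_j|\le\log\lambda$. For $|x_j|>\log\lambda$, all the Gaussian terms are absorbed by the last term of (14). This proves (14) for $|x_j|\le\lambda$.

The compound Poisson factor of $\nu_\lambda$ has cumulants $O(\lambda)$, and the other factor is fixed and has all moments. So $\sum_j|x_j|^B|\nu_\lambda\{j\}|=O_B(1)$ for every $B$. Taking $B$ large proves (14) for $|x_j|>\lambda$.

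### The upper bound

Fix $\eta>0$ and put $D=(1+\eta)L\mathcal B$. Take any $\mu_\lambda\in\mathcal M_\lambda(K)$, and put $\sigma=\mu_\lambda-\nu_\lambda$.

Outside $D$ we have $\mathsf n(x)\le C\varepsilon e^{-c_\eta|x|^2}$. Hence (14) gives $\sum_{x_j\notin D}|\nu_\lambda\{j\}|=O(\varepsilon)$. Since $\sigma$ has total mass zero and $\mu_\lambda\ge0$,
$$\|\sigma\|=2\sum_j\sigma\{j\}^-=2\sum_{x_j\in D}\sigma\{j\}^-+O(\varepsilon),\tag{15}$$
where $a^-=\max(-a,0)$.

Let $\Pi=\sqrt\lambda[-\pi,\pi]^d$. Define a real smooth function $g\in L^2$ by
$$\hat g(\xi)=\varepsilon^{-1}e^{-i\sqrt\lambda\,\mathbf m\cdot\xi}\,\hat\sigma(\xi/\sqrt\lambda)\,\mathbf 1_\Pi(\xi).$$
Then $\sigma\{j\}=\varepsilon\lambda^{-d/2}g(x_j)$, and
$$|\hat g(\xi)|\le w_\lambda(\xi):=|\xi|^te^{\lambda\operatorname{Re}\phi(\xi/\sqrt\lambda)}\mathbf 1_\Pi(\xi)\le|\xi|^te^{-c|\xi|^2}.$$
Moreover, $w_\lambda\to w$ pointwise.

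Let $U$ be uniform on the points $x_j\in D$. Put
$$V=\lambda^{-d/2}\#\{j:x_j\in D\}\sim|D|,\qquad Y_\lambda(x)=\sqrt V\,g(U+x).$$
Then (15) reads
$$\|\sigma\|=2\varepsilon\sqrt V\,\mathbb E\,Y_\lambda(0)^-+O(\varepsilon).\tag{16}$$

If $G\in L^2$ is continuous and $\hat G$ is supported in $\Pi$, Parseval's identity on $\Pi$ gives
$$V\,\mathbb E|G(U+x)|^2\le\lambda^{-d/2}\sum_j|G(x_j+x)|^2=\|G\|_2^2.\tag{17}$$
Apply this to the derivatives of $g$. Each derivative of $Y_\lambda$ has second moment bounded uniformly in $x$ and $\lambda$. By Sobolev embedding, the fields $Y_\lambda$ are tight in $C(\mathbb R^d)$. Let $Y$ be any subsequential limit in law. We show that $Y$ is admissible.

Given $z\in\mathbb R^d$, choose $z_\lambda\in\lambda^{-1/2}\mathbb Z^d$ tending to $z$. Since $L\to\infty$, the total variation distance between the laws of $U$ and $U+z_\lambda$ tends to zero. Thus $Y$ is stationary. By Fatou's lemma it is square integrable. Stationarity and path continuity then make it continuous in $L^2$, so it has a spectral measure $\varrho$.

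For complex $f\in C_c^\infty(\mathbb R^d)$, apply (17) to $G(u)=\int f(x)g(u+x)dx$. Fatou's lemma and dominated convergence give
$$\int|\hat f|^2d\varrho=\mathbb E\Big|\int fY\Big|^2\le\lim_{\lambda\to\infty}(2\pi)^{-d}\int|\hat f|^2w_\lambda^2=\int|\hat f|^2S.$$
Letting $|\hat f|^2$ run through translates of an approximate identity shows that $\varrho\le S\,d\xi$. So $Y$ is admissible.

As $\varrho\{0\}=0$, we have $\mathbb EY(0)=0$. By uniform integrability, along the subsequence,
$$2\,\mathbb E\,Y_\lambda(0)^-\to2\,\mathbb E\,Y(0)^-=\mathbb E|Y(0)|\le\kappa.$$
Hence (16) gives $\|\sigma\|\le(\kappa+o(1))\varepsilon|D|^{1/2}$. The choice of $\mu_\lambda$ was arbitrary, and $|D|=(1+\eta)^dL^d|\mathcal B|$. Letting $\eta\downarrow0$ proves the upper bound.

### The lower bound

We first construct a correction that will ensure positivity in the tails. Put $b=\lfloor t\rfloor+1$, $B=d+b+1$ and $u_1(x)=(1+|x|)^{-B}$. Choose a real $u_0\in C_c^\infty$ with the same moments as $u_1$ of all orders less than $b$. Then $|\hat u_1(\xi)-\hat u_0(\xi)|\le C|\xi|^b$.

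Convolve $u_1-u_0$ with a nonzero, nonnegative Schwartz function whose transform has compact support. Multiply the result by a small positive constant. This gives a bounded real function $u$ such that $\hat u$ has compact support and
$$|\hat u|\le w,\qquad\hat u(0)=0,\qquad c|x|^{-B}\le u(x)\le C|x|^{-B}\ \text{ for large }|x|.$$

Fix $\eta\in(0,1)$, and now put $D=(1-\eta)L\mathcal B$. Write $D=TW$, and take $g=g_T$ from Proposition 5. Define
$$f_\pm=\pm(1-\eta)g+\tfrac\eta2u,\qquad\mu_\pm\{j\}=\nu_\lambda\{j\}+\varepsilon\lambda^{-d/2}f_\pm(x_j).$$
We check that $\mu_\pm\in\mathcal M_\lambda(K)$ for large $\lambda$.

*The Fourier condition.* The functions $\hat f_\pm$ are supported in a fixed compact set, vanish at $0$, and satisfy $|\hat f_\pm|\le(1-\eta/2)w$. Comparing Fourier coefficients gives, on $[-\pi,\pi]^d$,
$$\hat\mu_\pm(\theta)-\hat\nu_\lambda(\theta)=\varepsilon e^{i\lambda\mathbf m\cdot\theta}\hat f_\pm(\sqrt\lambda\,\theta).$$
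On compact sets, $|e^{\lambda\phi(\xi/\sqrt\lambda)}|\to e^{-\xi\cdot\Sigma\xi/2}$ uniformly. So for large $\lambda$ the right side has modulus at most $K|\theta|^t|e^{\lambda\phi(\theta)}|$. Also, $\mu_\pm$ have total mass one.

*Positivity.* If $x_j\in D$, then (14) gives $\lambda^{d/2}\nu_\lambda\{j\}\ge c\varepsilon^{(1-\eta)^2}$. This exceeds $\varepsilon\|f_\pm\|_\infty=O(\varepsilon)$.

If $x_j\notin D$, then $|x_j|\ge cL$, and property 3 gives $f_\pm(x_j)\ge c|x_j|^{-B}$ for large $\lambda$. By (14),
$$\lambda^{d/2}\mu_\pm\{j\}\ge c\varepsilon|x_j|^{-B}-C_A\lambda^{-A}|x_j|^{-A},$$
which is positive when $A$ and then $\lambda$ are large.

*The distance.* By property 1, $g$ and $\nabla g$ are bounded uniformly in $T$. Therefore
$$\lambda^{-d/2}\sum_{x_j\in D}|g(x_j)|=\int_D|g|+O(L^d\lambda^{-1/2}).$$
For every finite signed measure $\nu$, property 2 now gives
$$\max_\pm\|\mu_\pm-\nu\|\ge\tfrac12\|\mu_+-\mu_-\|\ge(1-\eta)(\kappa-\eta-o(1))\,\varepsilon|D|^{1/2}.$$
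Letting $\eta\downarrow0$ proves the lower bound for the infimum. Together with the upper bound, this proves both asymptotic equivalences.

### The constant

Cauchy–Schwarz gives $\kappa\le s$. For the other inequality in (4), let $\Xi$ have density $S/s^2$, and let $\vartheta$ be independent and uniform on $\mathbb T$. The field $Y(x)=\sqrt2\,s\cos(\Xi\cdot x+\vartheta)$ is admissible, and $\mathbb E|Y(0)|=2\sqrt2\,s/\pi$. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* In the Poisson case $|\mathcal B|=2$ and $2\log(1/\varepsilon)\sim t\log\lambda$. This gives the first assertion.

For the second, put $\omega=\sqrt{t+1/2}$ and $a=\pi/(2\omega)$. Under the density $S/s_t^2$, the variable $\xi^2$ has a gamma distribution with mean and variance $\omega^2$. Hence
$$\int(|\xi|-\omega)^2S\le\omega^{-2}\int(\xi^2-\omega^2)^2S=s_t^2.$$
For $|x|\le a$, the function $\xi\mapsto e^{i\xi x}-\cos\omega x-e^{i\xi a}\sin\omega x$ vanishes at $\pm\omega$ and is $(\pi/\omega)$-Lipschitz. So every admissible $Y$ satisfies
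$$\|Y(x)-Y(0)\cos\omega x-Y(a)\sin\omega x\|_{L^2}\le\pi s_t/\omega.$$
Averaging over $|x|\le a$ and using stationarity,
$$\mathbb E|Y(0)|\le\frac2\pi\,\mathbb E\sqrt{Y(0)^2+Y(a)^2}+\frac{\pi s_t}\omega\le\Big(\frac{2\sqrt2}\pi+\frac\pi\omega\Big)s_t.$$
Together with (4), this proves the claim. ∎

## 5. Proof of Theorem 3

**(a)** The argument is a discrete form of the classical embedding of a Besov space into the functions of bounded 2-variation; see Peetre [7].

By duality, it suffices to bound $|\sum_jf(j)\sigma\{j\}|$ for finite sums $f=\sum_ic_i\mathbf 1_{I_i}$ with $\sum_i c_i^2=1$. At most two intervals contribute to any difference $f(j+n)-f(j)$. Each interval contributes for at most $2n$ values of $j$. Thus
$$\frac1{2\pi}\int_{-\pi}^\pi4\sin^2(n\theta/2)|\hat f(\theta)|^2d\theta=\sum_j|f(j+n)-f(j)|^2\le4n.$$

The set $J_n=\{\pi/(2n)<|\theta|\le\pi/n\}$ has normalised measure $1/(2n)$, and $\sin^2(n\theta/2)\ge\frac12$ on it. Cauchy–Schwarz therefore gives $\frac1{2\pi}\int_{J_n}|\hat f|\le1$. Also,
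$$\sup_{J_n}|\hat\sigma|\le\gamma(\pi/n)^te^{-\rho\pi^2/(4n^2)}\le\frac{4^t\gamma}{2^t-1}\int_{\pi/(4n)}^{\pi/(2n)}ty^{t-1}e^{-\rho y^2}dy.$$
Using Parseval's identity and summing over $n=1,2,4,\dots$, we obtain
$$\Big|\sum_jf(j)\sigma\{j\}\Big|\le\frac{4^t\gamma}{2^t-1}\int_0^{\pi/2}ty^{t-1}e^{-\rho y^2}dy.$$
The integral is at most the stated minimum.

For sharpness, take $\sigma=\mu_+-\mu_-$ from Section 4, in the Poisson case with $K=1$ and a small fixed $\eta$. Since $1-\cos\theta\ge2\theta^2/\pi^2$, it satisfies (1) with $\gamma=2$ and $\rho=2\lambda/\pi^2$.

Plancherel's theorem gives $\|g'\|_2=O(1)$. Cut $D$ into $O(L)$ intervals $D_i$ of length at most a small fixed $a$. Then
$$\sum_i\Big|\int_{D_i}g\Big|\ge\int_D|g|-a\int_D|g'|\ge cL^{1/2}.$$
By Riemann sums, the intervals $I_i=\{j:x_j\in D_i\}$ satisfy $\sum_i|\sigma(I_i)|\ge c\varepsilon L^{1/2}$. Hölder's inequality gives
$$\Big(\sum_i|\sigma(I_i)|^p\Big)^{1/p}\ge c\lambda^{-t/2}L^{1/p-1/2}.$$
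For $p<2$, the factor $L^{1/p-1/2}$ tends to infinity.

**(b)** Put $\sigma=\mu-\nu_\lambda$. It has mass zero, and $\sigma\{j\}^-\le|\nu_\lambda\{j\}|$. So for every finite $I\subset\mathbb Z$,
$$\|\sigma\|\le2\sqrt{\#I}\,\|\sigma\|_{\ell^2}+2|\nu_\lambda|(I^c).\tag{18}$$
By Parseval's identity,
$$\|\sigma\|_{\ell^2}^2\le\frac{K^2}{2\pi}\int_{\mathbb R}|\theta|^{2t}e^{-4\lambda\theta^2/\pi^2}d\theta=s_t^2(\pi/2)^{2t+1}\varepsilon^2\lambda^{-1/2}.$$

Take $I=\{j:|j-\lambda|\le2\sqrt{\lambda u}+u\}$. Since $u\ge1$, we have $\#I\le4(\sqrt{\lambda u}+u)$. Bernstein's inequality gives $\mathrm{Po}(\lambda)(I^c)\le2e^{-2u}$.

The density of $\nu_\lambda$ with respect to $\mathrm{Po}(\lambda)$ is $\sum_l(-1)^l\tilde a_lC_l(\cdot\,;\lambda)$, where the $C_l$ are the Charlier polynomials [1, §3]. They are orthogonal in $L^2(\mathrm{Po}(\lambda))$, with squared norms $l!\,\lambda^{-l}$. The density therefore has norm $H$, and Cauchy–Schwarz gives
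$$|\nu_\lambda|(I^c)\le\sqrt2\,He^{-u}\le\sqrt2\,\varepsilon.$$
Substituting these estimates in (18) proves (b). ∎
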